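\documentclass[a4paper,10pt]{article}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,ruled]{algorithm2e}

\newcommand{\field}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sweep}{\textnormal{\textsc{Sweep}}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Zigzag Persistence in Near-Linear Time\\ for Filtrations of Small Homological Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm for zigzag persistent homology whose cost per operation
depends on the topology of the filtration, and only polylogarithmically on the
size of its complexes. The \emph{homological width} $\beta$ of a zigzag
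filtration is the largest total Betti number of a subcomplex formed by the cells
that stay alive during an interval of time. For $N$ insertions and removals in
simplicial or cubical complexes of fixed dimension and size at most $m$, we
compute the barcode in time $O(N\beta^{\omega-1}\log^2(2+m/\beta))$, where
$\omega$ is an exponent of matrix multiplication. The algorithm is
deterministic, works over any field, and reads its input as a stream through a
buffer of $O(m)$ operations.

Up to an additive constant, the width is at most the number of critical cells in
any zigzag Morse filtration of Maria and Schreiber, and it can be much smaller.
Filtrations with few critical cells are therefore processed in near-linear time,
where the earlier bounds were quadratic, and no Morse matching has to be
computed. For standard filtrations, $\beta$ is simply the largest total Betti
number. For zigzag filtrations we show, under the $k$-Cycle Hypothesis, that
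bounded Betti numbers alone do not allow a running time $O(N^{2-\varepsilon})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Persistent homology} records the times at which homology classes appear
and vanish in a growing complex~\cite{ELZ}. \emph{Zigzag persistence}~\cite{CdS}
keeps the same record when cells can also be removed. Its input is a
\emph{zigzag filtration}
\begin{equation}\label{eq:fil}
\F:\qquad \emptyset=X_0\longleftrightarrow X_1\longleftrightarrow\cdots
\longleftrightarrow X_N,
\end{equation}
in which the $i$-th arrow, or \emph{operation}, inserts or removes one cell. The
filtration is \emph{standard} if there are only insertions. Homology over a
field $\field$ turns~\eqref{eq:fil} into a \emph{zigzag module}
\begin{equation}
H(X_0)\longleftrightarrow H(X_1)\longleftrightarrow\cdots
\longleftrightarrow H(X_N).
\end{equation}
This module splits into intervals, which form the \emph{barcode} of $\F$.

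Let $m=\max_i|X_i|$, and assume in this introduction that cells have a bounded
number of facets. The barcode can be computed in time $O(Nm^2)$ by incremental
algorithms~\cite{CdSM,MO}, and in matrix multiplication time
$O(N^\omega)$~\cite{MMS,DH22}. Near-linear algorithms are known for
graphs~\cite{DH21}.

\paragraph{Motivation for a topological running time.}
A large complex often has little homology, and one would like to pay for the
homology only. Discrete Morse theory is the usual means to this end~\cite{MN}.
Maria and Schreiber~\cite{MS} brought it to zigzag persistence in a streaming
setting. If their Morse complexes have at most $a$ cells, and $n_c$ operations
involve critical cells, their algorithm takes time
\begin{equation}\label{eq:MS}
O(n_c\,a^2+n_c\,m+N).
\end{equation}
Two obstacles remain. First, a critical operation may require a traversal of the
whole complex, so~\eqref{eq:MS} is quadratic in $N$ in the worst case even when
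$a$ is constant. Second, a complex with trivial homology may have no Morse
matching with few critical cells. We remove both obstacles.

\paragraph{Streaming model and memory.}
Zigzag filtrations are often much longer than their complexes are large. As
in~\cite{MS}, we therefore read the operations once, in order, and use an amount
of memory that does not grow with $N$. Unlike~\cite{MS}, we buffer $O(m)$
operations. An interval is thus reported up to $O(m)$ operations after it ends.

\paragraph{Contributions and existing results.}
After the background of Section~\ref{sec:background}, we define in
Section~\ref{sec:width} the \emph{homological width}
\[
\beta=\max_{u\le v}\ \dim H(X_u\cap X_{u+1}\cap\cdots\cap X_v).
\]
If the barcode is wanted up to degree $p$, only the degrees up to $p$ are
counted. We show that $\beta\le a+2$ for every zigzag Morse filtration
of~\cite{MS} with the given order of operations. Our results are the following.
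\begin{enumerate}
\item \emph{Zigzag filtrations} (Theorem~\ref{thm:main}, our main result). The
barcode can be computed deterministically, over any field and in the streaming
model, in time $O(N\beta^{\omega-1}\log^2(2+m/\beta))$ and memory
$O(m\beta\log(2+m/\beta))$.
\item \emph{Standard filtrations} (Theorem~\ref{thm:standard}). Here
$\beta=\max_i\dim H(X_i)$, and one logarithm disappears. A Las Vegas variant
takes expected time $O(\log N\sum_i(1+\dim H(X_i))^{\omega-1})$, so that large
homology is paid for only while it is present.
\item \emph{A bound in terms of the barcode} (Theorem~\ref{thm:output}). In the
time bound, the width can be replaced by $\max_i\dim H(X_i)$ plus the number of
intervals that pair an insertion with a removal.
\item \emph{A lower bound} (Theorem~\ref{thm:lower}). Under the $k$-Cycle
Hypothesis, zigzag filtrations with $\max_i\dim H(X_i)=O(1)$ cannot be processed
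in time $O(N^{2-\varepsilon})$. So~(2) does not extend to zigzags as it stands,
and the exponent of $\beta$ in~(1) cannot be lowered below $1$.
\end{enumerate}
One may take any $\omega>9/4$, over every field~\cite{OpenAI,ABZ}, so the
exponent of $\beta$ is $5/4+\varepsilon$. Schoolbook matrix multiplication gives
$O(N\beta^2\log^2m)$. Since $\beta\le m$, the time in~(1) never exceeds the
general bounds $O(Nm^2)$ and $O(N^\omega)$. The bound~\eqref{eq:MS} can be
smaller than ours when critical operations are rare, and the memory $O(a^2+m)$
of~\cite{MS} can be smaller too. Our results are theoretical, and we report no
experiments.

The closest earlier result for standard filtrations is the compressed annotation
matrix of Boissonnat, Dey and Maria~\cite{BDM}. Up to an inverse Ackermann
factor it takes time $O(N\beta r)$, where $r\le\min(N,|\field|^\beta)$ bounds
the number of non-zero entries in a row. This is near-linear for constant
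$\beta$ over a fixed finite field, but the guarantee is quadratic once
$\beta\ge\log_2N$. For zigzag filtrations of general complexes with
$m=\Theta(N)$, we know of no earlier subquadratic bound in terms of $N$ and
$\beta$, or of $N$ and $a$.

Several ingredients come from earlier work. Annotations were introduced
in~\cite{BCCDW} and applied to persistence in~\cite{DFW}. Kapulkin and
Kershaw~\cite{KK} view them as quasi-isomorphisms and extend them by pushouts,
as we do. Recursing on time while contracting what does not change is Eppstein's
method for offline dynamic spanning trees~\cite{Epp}. The reordering of
insertions and removals is from~\cite{CdS,CdSM,DH22}. What is new is that the
unchanging part of a complex can be contracted to its homology at a cost per
cell that is polynomial in the width and logarithmic in the size, at every level
of the recursion, and that the state of the persistence computation can be
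carried through these contractions in both directions.

\section{Background}\label{sec:background}

\paragraph{Complexes and homology.}
A \emph{complex} $X$ is a finite set of \emph{cells}, each of some dimension
$q\ge0$, with a linear map $\partial$ of degree $-1$ on the $\field$-vector space
$C(X)$ that they span, such that $\partial\partial=0$. The \emph{facets} of a
cell $c$ are the cells that occur in $\partial c$. A \emph{subcomplex} is a set
of cells closed under taking facets. An order on the cells is \emph{admissible}
if its prefixes are subcomplexes. All chains are homogeneous.

We fix $p\ge0$ and compute the barcode in degrees $0,\dots,p$. Cells of
dimension above $p+1$ do not affect it and are discarded. We write
\[
h(X)=\sum_{q\le p}\dim H_q(X).
\]
Adding or removing a cell changes $h$ by at most one. Every cell of the input
has at most $k\ge1$ facets, given by pointers when the cell is inserted. For
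simplicial complexes, $k=p+2$. A cell that is inserted again after its removal
counts as a new cell. Field operations and operations on pointers and indices
have unit cost.

\paragraph{Dense linear algebra.}
Fix $\omega\in(2,3]$ such that $n\times n$ matrices over $\field$ can be
multiplied in time $O(n^\omega)$. Linear systems of size $n$ with $n$ right-hand
sides can be solved in the same time. So can \emph{column reduction}: given $D$,
find an invertible upper triangular $V$ such that the non-zero columns of $DV$
have their last non-zero entries in distinct rows~\cite{DPS,MSk}.

Let $y_1,\dots,y_n$ be an admissible order on a complex. Column reduction of its
boundary matrices gives, in time $O(n^\omega)$, a \emph{homology
matrix}~\cite{dSMV}. This consists of chains $w_1,\dots,w_n$, where $y_j$ is the
last cell occurring in $w_j$, and of disjoint pairs of indices $i<j$. For each
pair $\partial w_j=w_i$, and for each unpaired index $\partial w_i=0$. The
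chains $w_1,\dots,w_r$ form a basis of the chains of the $r$-th prefix. Hence
the homology of this prefix has as a basis the cycles $w_i$, $i\le r$, whose
partner, if any, is larger than $r$.

\paragraph{Zigzag modules and compatible bases.}
A zigzag module $\V=(V_0\leftrightarrow\cdots\leftrightarrow V_t)$ is a direct
sum of interval modules $\I[b,d]$, and the multiset of \emph{bars} $[b,d]$ is
unique~\cite{CdS}. We always have $V_0=0$, and we treat each homological degree
separately. Arrow $i$ joins $V_{i-1}$ and $V_i$. The \emph{ends} of the bar
$[b,d]$ are arrow $b$ and, if $d<t$, arrow $d+1$. In the latter case the bar
\emph{pairs} these two arrows. Write $\V[s,t]$ for the restriction to $[s,t]$.
Decompositions of $\V[0,s]$ and $\V[s,t]$ that split $V_s$ into the same lines
concatenate to a decomposition of $\V$.

\begin{definition}
A basis $(e_j)$ of $V_t$ with labels $(b_j)$ is \emph{compatible} if $\V$ has an
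interval decomposition whose summands containing $t$ are the $\I[b_j,t]$, the
$j$-th one being spanned at time $t$ by $e_j$.
\end{definition}

For $b<b'$, put $b\prec b'$ if arrow $b'$ is forward, and $b'\prec b$ if it is
backward. This is a total order, since each index is placed above or below all
earlier ones. A \emph{triangular change} of an ordered basis replaces $e_j$ by
$\sum_{i\le j}c_{ij}e_i$, with $c_{jj}\ne0$, and keeps the labels. The next two
facts are standard (see~\cite{CdS,MO}).

\begin{lemma}\label{lem:triangular}
A triangular change of a compatible basis sorted by $\prec$ is compatible.
\end{lemma}

\begin{proof}
For $i\le j$, the map $\I[b_j,t]\to\I[b_i,t]$ that is the identity on the common
indices is a morphism. Indeed, if $b_i\ne b_j$, the only arrow to check is
$\max(b_i,b_j)$, and it has the required direction because $b_i\prec b_j$. Add
these morphisms with coefficients $c_{ij}$, and take the identity on the other
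summands. The resulting endomorphism of $\V$ is triangular with non-zero
diagonal at every index. It is thus an automorphism, and it maps the old basis
to the new one.
\end{proof}

\begin{lemma}\label{lem:common}
Two ordered bases $e,f$ of a space of dimension $r$ have triangular changes that
are equal up to order. Given the matrix $D$ of $f$ in the basis $e$, they can be
found in time $O(r^\omega)$.
\end{lemma}

\begin{proof}
Reduce the columns of $D$. The columns of $DV$ form a triangular change of $f$.
Sorted by their last non-zero entries, they form a triangular change of $e$.
\end{proof}

\section{Homological width and contractions}\label{sec:width}

\subsection{Homological width}

For $u\le v$, let $X_{[u,v]}=X_u\cap\cdots\cap X_v$. This subcomplex consists of
the cells of $X_v$ that were inserted by time $u$.

\begin{definition}
The \emph{homological width} of $\F$ is the least integer $\beta\ge1$ such that
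$h(X_{[u,v]})\le\beta$ for all $u\le v$.
\end{definition}

In a standard filtration $X_{[u,v]}=X_u$, so only the Betti numbers of the $X_i$
matter.

In a zigzag Morse filtration~\cite{MS}, a cell is inserted either alone, as a
\emph{critical} cell, or in a \emph{Morse pair} $(\tau,\sigma)$, where $\tau$ is
a facet of $\sigma$. A pair is either removed as a whole, or $\sigma$ is removed
and $\tau$ becomes critical. We view the insertion or removal of a pair as two
consecutive operations.

\begin{lemma}\label{lem:morse}
If $\F$ carries a zigzag Morse filtration with at most $a$ critical cells at any
time, then $\beta\le a+2$.
\end{lemma}

\begin{proof}
All but at most $a+1$ cells of $X_v$ belong to Morse pairs contained in $X_v$.
(The extra cell occurs when $v$ is in the middle of an operation on a pair.)
Order $X_v$ by insertion time. The two cells of a pair are consecutive, so the
prefix $X_{[u,v]}$ separates at most one pair. Now build $X_{[u,v]}$ in this
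order. Adding a complete pair does not change the homology, and there are at
most $a+2$ other cells.
\end{proof}

\begin{remark}
The gap can be as large as possible. Insert $r$ triangulated dunce hats one
after the other, sharing one vertex. Every prefix is an acyclic complex with
$O(1)$ further cells, so $\beta=O(1)$. A dunce hat has no free edge, so every
Morse matching has a critical triangle in each copy. The bound~\eqref{eq:MS} is
then cubic in $N$, while ours is near-linear.
\end{remark}

\subsection{Contraction of a subcomplex}

In place of a Morse reduction, we replace a subcomplex by its homology.

\begin{definition}
A \emph{core} is a complex with zero boundary and with cells of dimension at
most $p$. An \emph{annotation} of a complex $S$ is a chain map
$\pi\colon C(S)\to C(K)$ to a core that induces isomorphisms in homology in
degrees at most $p$. In particular $|K|=h(S)$.

A \emph{lifting problem} for $\pi$ is a pair $(y,x)$, where $y\in C_{q-1}(S)$ is
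a cycle with $\pi y=0$, $x\in C_q(K)$, and $q\le p$. A \emph{solution} is a
chain $w\in C_q(S)$ with $\partial w=y$ and $\pi w=x$.
\end{definition}

A solution always exists: $y$ is a boundary because $\pi_*$ is injective, and
$\pi w$ can be corrected by a cycle because $\pi_*$ is surjective.

Let $S$ be a subcomplex of $Y$, with an annotation $\pi\colon C(S)\to C(K)$. The
\emph{contraction} $Y/\pi$ has cells $K\sqcup(Y\setminus S)$. Let
$\rho\colon C(Y)\to C(Y/\pi)$ be $\pi$ on the cells of $S$ and the identity on
the others. The boundary $\partial'$ of $Y/\pi$ is zero on $K$, and
$\partial'c=\rho\,\partial c$ for $c\in Y\setminus S$.

\begin{lemma}\label{lem:contract}
The contraction $Y/\pi$ is a complex and $\rho$ is a chain map. Moreover, let
$Z$ be a subcomplex with $S\subseteq Z\subseteq Y$.
\begin{enumerate}
\item $Z/\pi$ is a subcomplex of $Y/\pi$, and $\rho$ induces isomorphisms
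$H_q(Z)\to H_q(Z/\pi)$ for $q\le p$. They commute with inclusions between such
subcomplexes.
\item If $\pi'$ is an annotation of $Z/\pi$, then $\pi'\rho$ is an annotation of
$Z$, and $(Y/\pi)/\pi'=Y/(\pi'\rho)$.
\item Let $q\le p$, let $y$ be a $(q-1)$-cycle of $Y$, and let $w'$ be a
$q$-chain of $Y/\pi$ with $\partial'w'=\rho y$. Write $w'=x+d$, with $x$
supported in $K$ and $d$ in $Y\setminus S$. Then $(y-\partial d,x)$ is a lifting
problem for $\pi$. For any solution $w_0$, the chain $w=w_0+d$ satisfies
$\partial w=y$ and $\rho w=w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\partial'\rho=\rho\partial$ holds outside $S$ by definition, and
on $S$ both sides vanish. Hence $\partial'\partial'c=\rho\partial\partial c=0$
for $c\notin S$.

(1) The map $\rho$ is a morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0&\to&C(S)&\to&C(Z)&\to&C(Z)/C(S)&\to&0\\
&&\downarrow{\scriptstyle\pi}&&\downarrow{\scriptstyle\rho}&&
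\downarrow{\scriptstyle\cong}\\
0&\to&C(K)&\to&C(Z/\pi)&\to&C(Z/\pi)/C(K)&\to&0.
\end{array}
\]
For $q\le p$, the map $\pi_*$ is bijective in degrees $q$ and $q-1$, so the five
lemma applies to the long exact sequences. The isomorphisms commute with
inclusions because they are all induced by the same map $\rho$.

(2) The first claim follows from~(1). Both complexes have the same cells, and in
both the boundary of $c\notin Z$ is obtained by applying $\pi'\rho$ to the part
of $\partial c$ that lies in $Z$.

(3) Since $\partial'x=0$, we have $\rho(y-\partial d)=\rho y-\partial'w'=0$. The
kernel of $\rho$ is the kernel of $\pi$ in $C(S)$, and $y-\partial d$ is a
cycle. So we have a lifting problem, and then
$\partial w=(y-\partial d)+\partial d$ and $\rho w=x+d$.
\end{proof}

\section{Annotation of a complex}\label{sec:annotation}

From now on we write
\[
\mu=k\beta+\beta^{\omega-1},\qquad \lambda(n)=\log_2(2+n/\beta).
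\]
A \emph{cored complex} is a complex $Y$ with a distinguished subcomplex $K$ that
is a core with at most $\beta$ cells. The other $n$ cells are called
\emph{ordinary}, and each of them has at most $k$ ordinary facets. We store the
incidences between ordinary cells in sparse form, and the incidences between
ordinary cells and $K$ in a dense $|K|\times n$ matrix.

Suppose that $K\subseteq S\subseteq Y$, that $h(S)\le\beta$, and that an
annotation $\pi$ of $S$ is given as a dense matrix. Then $Y/\pi$ is a cored
complex whose core is the target of $\pi$. The incidences between the remaining
ordinary cells do not change. In our algorithms they are always those of the
input, and they are stored only once. Thus all fill-in is confined to at most
$\beta$ rows.

We call each of the following tasks a \emph{pass}: forming $Y/\pi$; applying
$\partial$, $\pi$ or $\rho$ to at most $\beta$ chains; and composing $\rho$ with
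a map from $C(Y/\pi)$ to a core with at most $\beta$ cells. A pass consists of
$O(1)$ matrix products of two kinds. Dense products have two dimensions at most
$\beta$ and the third at most $n+\beta$. Sparse products apply a matrix with at
most $kn$ non-zero entries to at most $\beta$ vectors. So a pass takes time
$O((n+\beta)\mu)$.

An order $c_1,\dots,c_n$ on the ordinary cells is \emph{narrow} if each
$K\cup\{c_1,\dots,c_j\}$ is a subcomplex on which $h$ is at most $\beta$.

\begin{lemma}\label{lem:annotate}
Given a cored complex $Y$ with a narrow order on its $n$ ordinary cells, an
annotation $\pi$ of $Y$ can be computed in time $O((n+\beta)\mu\lambda(n))$.
With $O((n+\beta)\beta\lambda(n))$ additional memory, any $\beta$ lifting
problems for $\pi$ can then be solved within the same time bound.
\end{lemma}

\begin{proof}
If $n\le\beta$, compute a homology matrix of $Y$, placing the core first. Create
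a new core cell for each unpaired $w_i$ of degree at most $p$. Let $\pi$ send
these chains to the new cells, and all other $w_j$ to zero. This is an
annotation. Finding its matrix and solving $\beta$ lifting problems are dense
problems of size $O(\beta)$, and take time $O(\beta^\omega)$.

If $n>\beta$, let $S$ consist of the core and the first $\lfloor n/2\rfloor$
ordinary cells. Compute recursively an annotation $\pi_1$ of $S$, and form
$Y/\pi_1$ with its map $\rho_1$. By Lemma~\ref{lem:contract}(1), the remaining
cells are in a narrow order in $Y/\pi_1$. Compute recursively an annotation
$\pi_2$ of $Y/\pi_1$, and return $\pi=\pi_2\rho_1$. This is an annotation by
Lemma~\ref{lem:contract}(2). We keep the dense matrices of all recursive calls.

Now let $(y,x)$ be a lifting problem for $\pi$. Then $(\rho_1y,x)$ is a lifting
problem for $\pi_2$, which we solve recursively to get $w'$. By
Lemma~\ref{lem:contract}(3), one lifting problem for $\pi_1$ gives $w$ with
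$\partial w=y$ and $\rho_1w=w'$. Hence $\pi w=\pi_2w'=x$. We treat the $\beta$
problems together.

Both recursions make two calls of half the size and $O(1)$ passes. They have
$O(\lambda(n))$ levels. Each level takes time $O((n+\beta)\mu)$ and stores
$O((n+\beta)\beta)$ field elements.
\end{proof}

\begin{remark}\label{rem:guess}
Our algorithms need not know $\beta$, which only serves as a threshold and plays
no role in correctness. Use a guess $\hat\beta=1,2,4,\dots$, and restart with
the next guess when a core or a homology basis has more than $\hat\beta$
elements. The guess stays below $2\beta$. For $c\in\{1,2\}$, the function
$f(x)=(kx+x^{\omega-1})\log^c(2+n/x)$ satisfies
$f(\beta/2^j)=O(2^{-j}(1+j)^cf(\beta))$. So the failed attempts change the time
bounds by a constant factor only.
\end{remark}

The recursion of Lemma~\ref{lem:annotate} already computes standard persistence.

\begin{theorem}\label{thm:standard}
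Let $\F$ be a standard filtration with $N\ge2$ cells, and let $g_i=1+h(X_i)$.
Its barcode in degrees at most $p$ can be computed
\begin{enumerate}
\item deterministically in time $O(N\mu\lambda(N))$;
\item by a Las Vegas algorithm in expected time
$O\big(\log N\sum_{i=1}^N(kg_i+g_i^{\omega-1})\big)$.
\end{enumerate}
The first algorithm also returns an annotation of $X_N$ whose core is a
compatible basis.
\end{theorem}

\begin{proof}
(1) Apply Lemma~\ref{lem:annotate} to $X_N$, with an empty core. By
Lemma~\ref{lem:contract}(2) and induction, the call in charge of the cells
$s+1,\dots,t$ receives $X_t/\pi_s$ for an annotation $\pi_s$ of $X_s$. The
composition of $\rho$ with the output of this call is the annotation $\pi_t$
used by the calls that start at $t$.

We label the cells of the core of $\pi_s$ so that they form, through $\pi_s$, a
compatible basis at time $s$. In a leaf of the recursion, sort the core by
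label, and label each ordinary cell by its insertion time. Give $w_i$ the label
of its last cell. The chains $w_i$ that belong to core cells form a triangular
change of the core, so they are a compatible basis by
Lemma~\ref{lem:triangular}. By Lemma~\ref{lem:contract}(1), the homology matrix
decomposes the module of $\F$ on $[s,t]$, with these generators at time $s$. The
two decompositions therefore concatenate. Each pair $(i,j)$ with $w_i$ of degree
at most $p$ gives a bar whose ends are the labels of $w_i$ and $w_j$. The
unpaired chains of degree at most $p$ are a compatible basis at time $t$, and
they make up the next core.

(2) We change only the splitting points and the stopping rule, which does not
affect correctness. Let $N\le2^r<2N$, and draw $\theta$ uniformly from
$\{0,\dots,2^r-1\}$. Start from the interval $(\theta-2^r,\theta+2^r]$ and halve
repeatedly. An interval of length $2^j$ has \emph{level} $j$, and is in charge
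of its intersection $(s,t]$ with $(0,N]$. Empty intersections are skipped. The
interval is a leaf if $2^j\le g_s$, which we can test because the current core
has $g_s-1$ cells. When $t=N$ we do not form the product $\pi_2\rho_1$, as it is
never used.

Put $\kappa_i=kg_i+g_i^{\omega-1}$. In an inner node of level $j$, all cores
have at most $g_s+2^j\le2^{j+1}$ cells. If the node splits at $u$, with $s<u<t$,
it takes time $O(2^j(\kappa_s+\kappa_u+\kappa_t))$, where the term $\kappa_t$ is
absent if $t=N$. Otherwise it only forwards its input. A leaf of level $j$ takes
time $O(g_s^\omega)$. Its parent starts at some $s'\ge s-2^j$ and is not a leaf,
so $g_s\le g_{s'}+2^j<3\cdot2^j$. The time of the leaf is thus $O(2^j\kappa_s)$.

A time $0<i<N$ is charged by $O(1)$ nodes of level $j$. For $j\ge1$ this happens
only if $i\equiv\theta\pmod{2^{j-1}}$, which has probability $2^{1-j}$. Time $0$
is charged $O(Nk)$ per level. Each of the $r+2$ levels therefore takes expected
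time $O(\sum_i\kappa_i)$.
\end{proof}

\section{Persistence algorithm for zigzag filtrations}\label{sec:algo}

We first treat a piece of filtration with few cells, and then cut $\F$ into such
pieces by contractions.

\subsection{Filtrations with few cells}

In this subsection, $Y_s\leftrightarrow\cdots\leftrightarrow Y_t$ is a sequence
of single-cell operations in which no cell is inserted after its removal. The
complex $Y_s$ need not be empty. The \emph{up-down form} of the sequence
performs all insertions first and then all removals, each kind in its original
order. The next lemma is the Mayer--Vietoris diamond
principle~\cite{CdS,CdSM,DH22}. We include a proof because we also need to
follow bases.

\begin{lemma}\label{lem:updown}
Let $\V$ be a graded zigzag module on $[0,t]$ such that $\V[s,t]$ is the
homology of $(Y_i)$ in all degrees. Let $\V'$ be obtained by replacing $(Y_i)$
with its up-down form. Then $\V$ and $\V'$ pair the same operations. A basis of
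$V_t$, labelled by operations, that is compatible for $\V'$ is compatible for
$\V$.
\end{lemma}

\begin{proof}
It suffices to exchange the removal of a cell $\sigma$ with the insertion of a
cell $\tau$ that follows it. Since $\sigma$ is neither $\tau$ nor a facet of
$\tau$, this replaces
\[
Z_{i-1}\supset Z^-\subset Z_{i+1}
\qquad\text{by}\qquad
Z_{i-1}\subset Z^+\supset Z_{i+1},
\]
where $Z^-$ and $Z^+$ are the intersection and the union of $Z_{i-1}$ and
$Z_{i+1}$, and $s<i<t$. Call the two modules $\V^-$ and $\V^+$. By the
Mayer--Vietoris sequence, $H(Z^-)$ maps onto the fibre product $Q$ of
$H(Z_{i-1})$ and $H(Z_{i+1})$ over $H(Z^+)$. Splitting this surjection writes
$\V^-$ as a direct sum of copies of $\I[i,i]$ and of the module that has $Q$ at
index $i$.

Fibre products commute with direct sums. So an interval decomposition of $\V^+$
yields one of $\V^-$, with the same subspaces at every index other than $i$. The
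summands $\I[i,i]$ of $\V^+$ disappear. For every other summand, taking the
fibre product exchanges the right endpoints $i-1$ and $i$, exchanges the left
endpoints $i$ and $i+1$, and keeps all other endpoints. The two operations also
exchange their positions, so each of these bars keeps the same operations as its
ends. This proves the claim about bases.

For a single-cell operation, the dimensions of the kernel and the cokernel in
homology add up to one, over all degrees. So the operation is an end of exactly
one bar. Consequently, in either module, $[i,i]$ is a bar exactly when the two
exchanged operations are not ends of other bars. By the previous paragraph, this
holds in both modules or in neither.
\end{proof}

\begin{lemma}\label{lem:block}
Suppose that $Y_s\cup\cdots\cup Y_t$ has $n$ cells. Let $\V$ be a graded zigzag
module on $[0,t]$ such that $\V[s,t]$ is the homology of $(Y_i)$ in degrees at
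most $p$. Given labelled cycles of $Y_s$ that represent a compatible basis for
$\V[0,s]$, one can compute in time $O(n^\omega)$ the bars $[b,d]$ of $\V$ with
$s\le d<t$, and labelled cycles of $Y_t$ that represent a compatible basis for
$\V$.
\end{lemma}

\begin{proof}
We add $H_{p+1}(Y_i)$ to the module, with zero spaces before time $s$. Any basis
of $H_{p+1}(Y_s)$, with all labels equal to $s$, is then compatible. Results in
degree $p+1$ are discarded at the end.

\emph{Monotone case.} Suppose that the operations are all insertions or all
removals. Order the largest complex admissibly so that every $Y_i$ is a prefix,
and compute a homology matrix. Its cycles decompose $\V[s,t]$: each one spans a
summand on the set of times at which its last cell is present and the partner of
this cell, if any, is absent.

In each degree, let $f_1,\dots,f_r$ be the cycles whose intervals contain $s$,
and let $[s,d_1],\dots,[s,d_r]$ be these intervals. Sort them by increasing
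$d_j$ for insertions, and by decreasing $d_j$ for removals. Any triangular
change $f'$ of these cycles gives again a decomposition with the same intervals.
Indeed, for insertions, $f'_j$ is a boundary after time $d_j$, because
$f_1,\dots,f_j$ are. For removals, $f'_j$ is supported in $Y_{d_j}$, because
$f_1,\dots,f_j$ are. In both cases, at each time $i$, the classes with
$d_j\ge i$ undergo a triangular change.

Sort the given basis $e$ by $\prec$, express the classes of $f$ in it by solving
a linear system, and apply Lemma~\ref{lem:common}. The changed basis $e'$ is
compatible by Lemma~\ref{lem:triangular}, and it consists of the classes of
$f'$. So the decompositions of $\V[0,s]$ and $\V[s,t]$ concatenate, and the bar
of $f'_j$ starts at the label of the equal element of $e'$. We return the cycles
whose intervals contain $t$, and report the other bars.

\emph{General case.} Apply the monotone case to the two halves of the up-down
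form, and transfer the result by Lemma~\ref{lem:updown}. Two paired operations
at original positions $i<j$ give the bar $[i,j-1]$. Its degree is $q-1$ if
operation $j$ inserts a $q$-cell, and $q$ if it removes one.
\end{proof}

\subsection{Recursion on time}

For an interval of times $J=[s,t]$, let $U_J=X_s\cup\cdots\cup X_t$.

\begin{definition}
A \emph{model} for $J$ is a contraction $Y=U_J/\pi$, where $\pi$ is an
annotation of $X_J$. For $[u,v]\subseteq J$ we write $Y_{[u,v]}=X_{[u,v]}/\pi$
and $Y_i=Y_{[i,i]}$.
\end{definition}

A model is a cored complex, since its core has $h(X_J)\le\beta$ cells. Each
ordinary cell is inserted or removed by one of the operations $s+1,\dots,t$, so
there are at most $t-s$ of them. The size of a model thus does not depend on
$m$. The subcomplex $Y_{[u,v]}$ consists of the core and the ordinary cells
alive throughout $[u,v]$, so it can be found without knowing $\pi$. By
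Lemma~\ref{lem:contract}(1), we have $h(Y_{[u,v]})\le\beta$, and in degrees at
most $p$ we have an isomorphism of zigzag modules
\begin{equation}\label{eq:model}
\begin{array}{ccccccc}
H(X_s)&\longleftrightarrow&H(X_{s+1})&\longleftrightarrow&\cdots&
\longleftrightarrow&H(X_t)\\
\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}&&&&
\downarrow{\scriptstyle\cong}\\
H(Y_s)&\longleftrightarrow&H(Y_{s+1})&\longleftrightarrow&\cdots&
\longleftrightarrow&H(Y_t).
\end{array}
\end{equation}
A \emph{state} in $Y_i$ is a family of labelled cycles of $Y_i$ that represents,
through~\eqref{eq:model}, a compatible basis for the module of $\F$ on $[0,i]$
in degrees at most $p$. It has at most $\beta$ cycles.

Algorithm~\ref{alg:sweep} moves a state from one end of $J$ to the other. In the
\emph{first call}, its argument $Y$ is $U_J$ itself, with an empty core and
$Y_{[u,v]}=X_{[u,v]}$. In a recursive call, $Y$ is a model for an interval of
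which $J$ is a half.

\begin{algorithm}[t]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a cored complex $Y$, an interval $J=[s,t]$, a state $z$ in $Y_s$}
\Output{a state in $Y_t$; the bars $[b,d]$ with $s\le d<t$ are reported}
compute an annotation $\pi$ of $Y_J$ by Lemma~\ref{lem:annotate}\;
$Y'\leftarrow(Y_s\cup\cdots\cup Y_t)/\pi$, and $z'\leftarrow\rho z$\;
\eIf{$t-s\le\beta$}{
  report the bars and update $z'$ by Lemma~\ref{lem:block}\;
}{
  $u\leftarrow\lfloor(s+t)/2\rfloor$\;
  $z'\leftarrow\Sweep(Y',[s,u],z')$\;
  $z'\leftarrow\Sweep(Y',[u,t],z')$\;
}
\Return cycles $z$ of $Y_t$ with $\rho z=z'$, with the labels of $z'$\;
\caption{$\Sweep(Y,J,z)$}\label{alg:sweep}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg:sweep} is correct. If $Y$ has $n$ ordinary cells, it takes
time $O((n+\beta)\mu\lambda(n))$, apart from its recursive calls.
\end{lemma}

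\begin{proof}
To apply Lemma~\ref{lem:annotate} we need a narrow order on $Y_J$. There are
three cases.
\begin{itemize}
\item In the first call, order the cells by insertion time. The prefixes are the
complexes $X_{[v,t]}$, $0\le v\le s$.
\item Suppose that $Y$ is a model for $[s',t]$ and $J$ is the right half. The
ordinary cells of $Y_J$ are inserted by operations in $(s',s]$. Order them by
insertion time. The prefixes are the complexes $Y_{[v,t]}$, $s'\le v\le s$.
\item Suppose that $Y$ is a model for $[s,t']$ and $J$ is the left half. The
ordinary cells of $Y_J$ are removed by operations in $(t,t']$. Order them by
\emph{decreasing removal time}. The prefixes are the complexes $Y_{[s,v]}$,
$t'\ge v\ge t$.
\end{itemize}
In each case the prefixes are subcomplexes on which $h\le\beta$, by the
definition of the width. The order is found in linear time, by scanning the
operations or, in the first call, a list of the current cells kept in order of
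insertion.

By Lemma~\ref{lem:contract}(2), $Y'$ is a model for $J$, and its
isomorphism~\eqref{eq:model} is that of $Y$ followed by $\rho_*$. So $\rho z$ is
a state in $Y'_s$. If $t-s\le\beta$, then $Y'$ has at most $2\beta$ cells, and
Lemma~\ref{lem:block} takes time $O(\beta^\omega)$. Otherwise we use induction
on $t-s$. In both cases we obtain a state $z'$ in $Y'_t$, and we have reported
the bars $[b,d]$, $s\le d<t$, of the module on $[0,t]$. As they end before $t$,
they are exactly the bars of $\F$ with $s\le d<t$.

For the last line, apply Lemma~\ref{lem:contract}(3) with $y=0$ to each cycle of
$z'$. This gives at most $\beta$ lifting problems, which
Lemma~\ref{lem:annotate} solves together. The resulting cycles use only cells of
$Y_J$ and ordinary cells of $Y'_t$, so they lie in $Y_t$. They map to $z'$, so
they form a state. The remaining work consists of $O(1)$ passes.
\end{proof}

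\paragraph{Implementation and complexity.}
We cut the stream into \emph{windows}. At the start $s$ of a window, we hold the
complex $X_s$ and a state in it. Both are empty when $s=0$. We read the next
$L=\max(|X_s|,\beta)\le m$ operations, or fewer if the stream ends, and call
$\Sweep$ on this interval $J$. We then free the cells that were removed. At the
end of the stream, the labels of the state give the bars that contain $N$.

The complex $U_J$ has at most $2L$ cells. In a recursive call, $n$ is at most
the length of the parent interval, and this length exceeds $\beta$. Hence the
numbers $n+\beta$ add up to $O(L)$ on each of the $O(\lambda(L))$ levels of the
recursion. By Lemma~\ref{lem:sweep}, the window takes time
$O(L\mu\lambda(m)^2)$. The values of $L$ add up to at most $N+m\le2N$.

At any moment we store the sparse incidences of $U_J$ and the data of
Lemma~\ref{lem:annotate} for the active calls. The sizes of these calls decrease
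geometrically, so the memory is $O(km+m\beta\lambda(m))$.

If $\beta$ is unknown, we use Remark~\ref{rem:guess}. We release the bars of a
window only when the window is complete, and we restart only the current window
when a guess fails. The guess never decreases, so each guess fails at most once
in the whole stream. We have proved:

\begin{theorem}\label{thm:main}
Let $\F$ be a zigzag filtration with $N$ operations, on complexes with at most
$m$ cells, each having at most $k$ facets. Let $\beta$ be its homological width.
Over any field, and without knowledge of $\beta$, the barcode of $\F$ in degrees
at most $p$ can be computed deterministically in
\begin{itemize}
\item time $O\big(N\,(k\beta+\beta^{\omega-1})\log^2(2+m/\beta)\big)$,
\item memory $O\big(km+m\beta\log(2+m/\beta)\big)$.
\end{itemize}
The operations are read once, and every bar is reported within $O(m)$ operations
of its end.
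\end{theorem}

By Lemma~\ref{lem:morse}, if $k$ is bounded and $\F$ merely \emph{admits} a
zigzag Morse filtration with at most $a\ge1$ critical cells at any time, the
running time is $O(Na^{\omega-1}\log^2(2+m))$.

\subsection{A bound in terms of the barcode}

The width is defined by the complexes. The same tools give a second bound, whose
parameter can be read off the output. This one does not use the streaming model.

\begin{theorem}\label{thm:output}
Suppose that $X_N=\emptyset$ and that all cells have dimension at most $p$. Let
$\eta$ be the number of bars that pair an insertion with a removal, in either
order, and let $\gamma=\eta+\max_ih(X_i)$. The barcode can be computed
deterministically in time $O(N(k\gamma+\gamma^{\omega-1})\log(2+N/\gamma))$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:updown}, it suffices to find the pairs of operations of the
up-down form $\emptyset\subset\cdots\subset U\supset\cdots\supset\emptyset$ of
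$\F$. A complex of its growing half is $X_0\cup\cdots\cup X_s$ for some $s$. A
bar containing this complex pairs an insertion made by time $s$ either with a
removal, or with an insertion made after time $s$. There are at most $\eta$
pairs of the first kind. Those of the second kind are bars of $\F$ that contain
$s$. So $h\le\gamma$ on the growing half and, by symmetry, on the shrinking half.

Apply Theorem~\ref{thm:standard}(1), with $\gamma$ in place of $\beta$, to both
halves, reading the second one backwards. This gives all bars that avoid $U$,
and two annotations $\pi,\pi'$ of $U$ whose cores are compatible bases for the
two halves. Solve the lifting problem $(0,x)$ for each core cell $x$ of $\pi$,
and apply $\pi'$ to the solutions. This expresses the first basis in the second.
Sort both bases by label. Lemmas~\ref{lem:triangular} and~\ref{lem:common} then
give a basis that is compatible for both halves. The two labels of each of its
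elements form one of the remaining pairs.
\end{proof}

The bars that contain $U$ are those that pair an insertion with a removal, so
$\eta=h(U)$. For example, if a level set sweep of a cubical image inserts and
removes each cell once, then $U$ is a box and $\eta=1$. The cost per cell then
depends, up to a logarithm, only on the Betti numbers met during the sweep.

\section{Lower bound}\label{sec:lower}

Theorem~\ref{thm:standard} suggests asking for a zigzag algorithm whose cost per
operation depends only on $\max_ih(X_i)$. We show that this is unlikely to
exist. The \emph{$k$-Cycle Hypothesis}~\cite{AHRVW,PVW} states that for every
$\varepsilon>0$ there is a length $\ell$ such that no randomized word-RAM
algorithm detects an $\ell$-cycle in a directed graph with $M$ edges in time
$O(M^{2-\varepsilon})$. We combine the usual layering of such
graphs~\cite{PVW} with an encoding of a sparse matrix by a $2$-complex, in the
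spirit of Edelsbrunner and Parsa~\cite{EP}.

\begin{theorem}\label{thm:lower}
Fix a finite field and assume the $k$-Cycle Hypothesis. There is a constant $c$
such that, for every $\varepsilon>0$, no randomized algorithm computes in time
$O(N^{2-\varepsilon})$ the barcodes of all zigzag filtrations of simplicial
$2$-complexes with total Betti numbers at most $c$. In particular, since
$\beta\le N$, no algorithm for zigzag persistence runs in time
$O(N\beta^{1-\varepsilon})$.
\end{theorem}

\begin{proof}
Fix $\ell$, and let $G$ be a directed graph with $M$ edges and no isolated
vertices. Colour its vertices at random by $\mathbb{Z}/\ell$, and keep only the
edges that go from a colour $i$ to the colour $i+1$. Split each vertex $v$ of
colour $0$ into a source $v^-$ and a sink $v^+$. The new graph is acyclic, and
every path from $v^-$ to $v^+$ is an $\ell$-cycle of $G$. If $G$ has an
$\ell$-cycle, such a path exists for some $v$ with probability at least
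$\ell^{-\ell}$.

Next, keep each edge independently with probability $1/2$. The number of paths
from $v^-$ to $v^+$, read in $\field$, is a multilinear polynomial in the
indicators of the edges. If a path existed, this polynomial is non-zero of
degree $\ell$. It stays non-zero when all variables outside one of its monomials
are fixed, so its value is non-zero with probability at least $2^{-\ell}$.
Finally, replace the outgoing edges of each node by a binary tree. This
preserves the numbers of paths, and leaves $O(M)$ nodes with at most two
successors each.

We build a complex around a vertex $o$. For each node $x$, in reverse
topological order, insert a loop $\alpha_x$ of three edges through $o$. Then
insert a disc $\Delta_x$, attached along $\alpha_x$ followed by the reversed
loops of the successors of $x$, so that
\[
\partial\Delta_x=\alpha_x-\sum_{x\to y}\alpha_y.
\]
To attach a disc simplicially along a closed walk $(u_i)$, add a ring of new
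vertices $r_i$, the triangles $u_iu_{i+1}r_i$ and $u_{i+1}r_ir_{i+1}$, and a
cone over the ring. The walks have length at most nine, so each node needs
$O(1)$ simplices. The displayed relations are unitriangular, so the complex is
acyclic after each node.

Now, for each $v$ in turn, remove the interior of $\Delta_{v^+}$. Then $H_1$ has
the basis $[\alpha_{v^+}]$, and by induction $[\alpha_x]$ is $[\alpha_{v^+}]$
times the number of paths from $x$ to $v^+$. Attach a new disc along
$\alpha_{v^-}$. The group $H_1$ vanishes exactly when the number of paths from
$v^-$ to $v^+$ is non-zero in $\field$. Remove the new disc and restore
$\Delta_{v^+}$.

This filtration has $N=O(M)$ operations. Each non-empty complex in it differs
from an acyclic one by a number of simplices bounded independently of $\ell$,
which gives the constant $c$. The barcode determines $\dim H_1$ at all times in
$O(N)$ further steps. It thus detects an $\ell$-cycle with probability at least
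$(2\ell)^{-\ell}$, and a correct barcode never reports a false one. With $O(1)$
repetitions, an $O(N^{2-\varepsilon})$ algorithm for barcodes would contradict
the hypothesis.
\end{proof}

Two questions remain open. The best exponent of $\beta$ lies between $1$, under
the hypothesis, and $\omega-1$. We also do not know whether a cost per operation
polynomial in $\beta$ and $\log m$ is possible without a buffer.

\end{document}
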